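\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem*{rk}{Remark}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}

\title{Nondegeneracy of sign-changing radial solutions to a subcritical elliptic problem for all but finitely many exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the radial solution with exactly $k$ nodes of
\[
\Delta u-u+|u|^{p-1}u=0\quad\text{in }\R^N,\qquad u\in H^1(\R^N),
\]
with $N\geq3$ and $1<p<\frac{N+2}{N-2}$. This solution is known to be unique, and to be non-degenerate when $p$ is close to $\frac{N+2}{N-2}$. We prove that it is non-degenerate in the full space for all but finitely many subcritical $p$. Exceptional exponents do occur: their number grows at least linearly in $k$, and for $3\le N\le6$ there is one for every $k\geq1$. For large $k$, the distance from the largest of them to the critical exponent is of order exactly $1/k$.
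\end{abstract}

\section{Introduction and main results}

This paper is concerned with the linearized operator at the sign-changing radial solutions of
\begin{equation}\label{eq}
\Delta u-u+|u|^{p-1}u=0\quad\text{in }\R^N,\qquad u\in H^1(\R^N),
\end{equation}
where $N\geq3$ and $1<p<p_S:=\frac{N+2}{N-2}$. For $k\geq1$, let $u_{k,p}$ be the solution of
\begin{equation}\label{ode}
u''+\frac{N-1}{r}u'-u+|u|^{p-1}u=0,\qquad u'(0)=0,\quad \lim_{r\to\infty}u(r)=0,
\end{equation}
which has $u(0)>0$ and exactly $k$ zeros. It is unique by a theorem of Tang \cite{T}. We call it \emph{non-degenerate} if every bounded solution of
\begin{equation}\label{lin}
\Delta\phi-\phi+p|u_{k,p}|^{p-1}\phi=0\quad\text{in }\R^N
\end{equation}
is a linear combination of $\partial_{x_1}u_{k,p},\dots,\partial_{x_N}u_{k,p}$. Our subject is the set
\[
\D_k=\{p\in(1,p_S):\ u_{k,p}\text{ is degenerate}\}.
\]

Solutions of (\ref{eq}) are the profiles of standing waves of the nonlinear Schr\"odinger and Klein-Gordon equations \cite{BL}, and non-degeneracy is the usual hypothesis in modulation and gluing arguments. The positive solution is unique and non-degenerate for every subcritical $p$; see Kwong \cite{K} and Weinstein \cite{We}. In that case $u'$ has one sign, which disposes of the non-radial modes at once.

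\medskip

Radial solutions with a prescribed number of nodes were constructed in \cite{JK,MTW}. Ao, Wei and Yao \cite{AWY} proved by a Liapunov-Schmidt reduction that they are unique and non-degenerate for $p\in(p_S-\epsilon_0,p_S)$, with an unspecified $\epsilon_0=\epsilon_0(N,k)>0$. Other uniqueness results are due to Cort\'azar, Garc\'ia-Huidobro and Yarur \cite{CGY} and to Cohen, Li and Schlag \cite{CLS}. Tang \cite{T} then established uniqueness for all $1<p<p_S$, and his proof shows that (\ref{lin}) has no nonzero bounded \emph{radial} solution. His method has since been carried over to logarithmic and mixed-power nonlinearities and to manifolds \cite{LSZ,CW,Ba}. These works concern radial perturbations. To our knowledge, the almost critical theorem of \cite{AWY} has remained the only result on the full kernel of (\ref{lin}).

\medskip

We first extend that theorem to the whole subcritical range, up to a finite set, and make $\epsilon_0$ explicit.

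\begin{thm}\label{thm1}
For all $N\geq3$ and $k\geq1$ the set $\D_k$ is finite. Moreover, $u_{k,p}$ is non-degenerate whenever
\begin{equation}\label{window}
\frac{N+2+\delta_k}{N-2+\delta_k}\le p<\frac{N+2}{N-2},\qquad \delta_k=\frac1{40(k+1)}.
\end{equation}
\end{thm}

The next theorem shows that the exceptional set cannot be removed, and that the order $1/k$ in (\ref{window}) is optimal.

\begin{thm}\label{thm2}
\begin{enumerate}[(1)]
\item For each $N\geq3$ there is $C=C(N)$ such that, for all integers $j,k$ with $1\le j\le k/C$, the set $\D_k$ has at least $j$ points in $(p_S-Cj/k,\,p_S)$.
\item If $3\le N\le6$, then $\D_k\neq\emptyset$ for every $k\geq1$.
\end{enumerate}
\end{thm}

\begin{rk}
We do not decide whether a given exponent, such as $p=3$ for $N=3$, lies in $\D_k$. Nor do we decide whether $\D_k$ is nonempty when $N\geq7$ and $k$ is small.
\end{rk}

As in \cite{AWY}, we use the Emden-Fowler variables and an eigenvalue problem with weight $r^{-2}$; see also \cite{DIP}. Analyticity in $p$ has been used to isolate degenerate exponents on annuli \cite{GGPS}, and degenerate exponents of nodal Lane-Emden solutions on bounded domains are studied in \cite{AG,GI}. The main difficulty here is to exclude accumulation at $p=1$. After rescaling, the nonlinearity tends to $u\log|u|$, as is known from \cite{WZ}. We have no information on the non-radial kernel of the limit problem. In addition, the decay changes from exponential to Gaussian, so analyticity at $p=1$ is not available. We show instead that the decay condition continues to a sector of the complex $p$-plane with vertex $1$ and opening larger than $\pi$, and that it obeys Gevrey estimates. An argument going back to Watson \cite{Wa} then replaces the identity theorem.

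\medskip

Section 2 contains a priori estimates. Section 3 reduces the problem to two scalar equations. Theorems \ref{thm1} and \ref{thm2} are proved in Sections 4 and 5, and three auxiliary proofs are collected in Section 6. The letters $c,C$ stand for positive constants which may vary, and
\[
\sigma=p-1,\qquad \sigma_S=\frac4{N-2},\qquad \lambda_\ell=\ell(\ell+N-2).
\]

\section{The a priori behavior of the solutions}

We begin with the facts taken from \cite{T}. Part (1) below is contained in Theorems 1 and 2 there, and part (2) is Proposition 2.5(i). Part (3) is the property of the shooting variation formulated in Section 3 and proved in Sections 4 and 5 of that paper.

\begin{pop}[Tang]\label{tang}
Let $N\geq3$, $k\geq1$ and $1<p<p_S$.
\begin{enumerate}[(1)]
\item Problem (\ref{ode}) has exactly one solution $u$ with $u(0)>0$ and $k$ zeros. The zeros are simple, and $u,u'$ decay exponentially.
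\item $r^N\big(u'^2-u^2+\frac2{p+1}|u|^{p+1}\big)+(N-2)r^{N-1}uu'>0$ for all $r>0$.
\item The radial solution of (\ref{lin}) with $\phi(0)=1$ satisfies $|\phi(r)|\to\infty$ as $r\to\infty$.
\end{enumerate}
\end{pop}

Put $v(t)=r^{2/\sigma}u_{k,p}(r)$ with $r=e^t$. Then
\begin{equation}\label{eqv}
v''-\beta v'-(\gamma+e^{2t})v+|v|^{\sigma}v=0,
\end{equation}
where $\beta=\frac4\sigma-(N-2)>0$ and $\gamma=\frac{(N-2)^2-\beta^2}4$. Both $v$ and $v'$ vanish at $\pm\infty$. Condition (\ref{window}) says that $\beta\le\delta_k$. For every constant $M$,
\begin{equation}\label{energy}
\frac{d}{dt}\Big[\frac{v'^2}2+\frac{|v|^{p+1}}{p+1}-\frac{\gamma v^2}2+\frac{e^{2t}}2(M^2-v^2)\Big]=\beta v'^2+e^{2t}(M^2-v^2).
\end{equation}
Let $I_1,\dots,I_{k+1}$ be the nodal intervals of $v$ from left to right, and let $M_j=\max_{I_j}|v|$.

\begin{lem}\label{bumps}
The function $v$ has exactly one critical point $t_j$ in $I_j$, and
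\begin{equation}\label{speed}
v'^2\geq\frac2{p+1}v^2\big(M_j^\sigma-|v|^\sigma\big)\quad\text{in }I_j.
\end{equation}
Moreover $M_1<M_2<\dots<M_{k+1}$.
\end{lem}

\begin{proof}
Proposition \ref{tang}(2) reads
\[
v'^2-\beta vv'-(\gamma+e^{2t})v^2+\tfrac2{p+1}|v|^{p+1}>0.
\]
By (\ref{eqv}), $g=\log|v|$ therefore satisfies $g''<-\frac\sigma{p+1}e^{\sigma g}$ in $I_j$. So $g$ has exactly one critical point $t_j$, and $g'^2+\frac2{p+1}e^{\sigma g}$ is smallest at $t_j$. This is (\ref{speed}).

Let $z$ be the zero of $v$ in $(t_j,t_{j+1})$, and put $W(x)=\frac{|x|^{p+1}}{p+1}-\frac12(\gamma+e^{2z})x^2$. On that interval
\[
\big(\tfrac12v'^2+W(v)\big)'=\beta v'^2+(e^{2t}-e^{2z})vv'>0,
\]
so $W(M_j)<W(M_{j+1})$. Equation (\ref{eqv}) at $t_{j+1}$ gives $M_{j+1}^\sigma>\gamma+e^{2z}$. Thus $W$ increases on $[M_{j+1},\infty)$, and $M_j<M_{j+1}$.
\end{proof}

The next two lemmas show that the size of the last bump is governed by the product $k\beta$.

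\begin{lem}\label{lower}
There is $c=c(N)>0$ such that, for $\beta\le1$,
\[
\int_{I_{k+1}}|v|^{p+1}\,dt\geq c\,k^2\beta^2\int_{I_{k+1}}v^2\,dt.
\]
\end{lem}

\begin{proof}
Here $\gamma\geq0$ and $\frac4{N-1}\le\sigma<\sigma_S$, so the constants below depend only on $N$. On either component $J$ of $I_j\setminus\{t_j\}$, take $|v|$ as the variable of integration. By (\ref{speed}),
\begin{equation}\label{half}
\int_Jv'^2\,dt\geq cM_j^{2+\sigma/2},\qquad \int_Jv^2\,dt\le CM_j^{2-\sigma/2}.
\end{equation}
Let $T_j=\sum_{i\le j}M_i^{2+\sigma/2}$ and $T_0=0$. Integrate (\ref{energy}) with $M=M_j$ over $(-\infty,t_j)$, where $|v|\le M_j$. This gives $M_j^{2+\sigma}\geq c_1\beta T_j$. With $a=\frac{\sigma}{4+2\sigma}$ it follows that $T_j-T_{j-1}\geq(c_1\beta T_j)^{1-a}$, and by concavity
\[
T_j^a-T_{j-1}^a\geq aT_j^{a-1}(T_j-T_{j-1})\geq a(c_1\beta)^{1-a}.
\]
Summing, we find $M_j^{\sigma/2}\geq(c_1\beta T_j)^a\geq ac_1\beta j$. Finally, testing (\ref{eqv}) with $v$ on $I_{k+1}$ and using (\ref{half}),
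\[
\int_{I_{k+1}}|v|^{p+1}\geq\int_{I_{k+1}}v'^2\geq cM_{k+1}^\sigma\int_{I_{k+1}}v^2.\qedhere
\]
\end{proof}

\begin{lem}\label{upper}
If $\beta\le\delta_k$, then $p\|v\|_\infty^\sigma<(N+2)^2/4$.
\end{lem}

\begin{proof}
Write $M=M_{k+1}=\|v\|_\infty$, $t_*=t_{k+1}$, $w=v/M$, and
\[
d=\frac{2M^\sigma}{p+1}-\gamma,\quad L=\|w'\|_\infty,\quad J=\int_\R w'^2\,dt,\quad K=\int_{-\infty}^{t_*}e^{2t}w^2\,dt.
\]
Integrating (\ref{energy}) over $(-\infty,t_*)$ with this $M$, and over $\R$ with $0$ in place of $M$, we get
\begin{equation}\label{d}
0<d=2\beta\int_{-\infty}^{t_*}w'^2\,dt+e^{2t_*}-2K,\qquad K\le\beta J.
\end{equation}
The function $e^{t-t_*}|w(t)|$ equals $1$ at $t_*$ and has Lipschitz constant at most $L+1$ on $(-\infty,t_*]$. Hence $e^{2t_*}\le3(L+1)K$. The total variation of $w$ is at most $2(k+1)$, so $\beta J\le2(k+1)\beta L\le L/20$. Now (\ref{d}) gives
\begin{equation}\label{d2}
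d\le 2\beta J+(3L+1)K\le\tfrac3{20}L(L+1).
\end{equation}

To bound $L$, consider $Q=w'^2+(\gamma+d)|w|^{p+1}-\gamma w^2$. We have $Q(t_*)=d$, and (\ref{energy}) shows that $Q\le d$ for $t\le t_*$. For $t>t_*$ we have $Q'=2\beta w'^2+2e^{2t}ww'\le2\beta L|w'|$, so $Q\le d+2\beta L$. Since $0\le\gamma\sigma\le N-2$ and $w^2(1-|w|^\sigma)\le\sigma/(2e)\le\sigma/5$, we obtain $L^2\le d+\frac{N-2}5+2\beta L$. Therefore
\[
L\le\Big(d+\frac{N-2}5\Big)^{1/2}+\frac1{40}.
\]

If $d\geq\frac{N-2}6$, then $1\le\sqrt{6d}$, $L\le1.6\sqrt d$ and $L+1\le4.1\sqrt d$. Then (\ref{d2}) gives $d\le0.984\,d$, which is absurd. So $d<\frac{N-2}6\le\frac{(N-2)^2}{2N}$, and
\[
pM^\sigma=\frac{p(p+1)}2(\gamma+d)<\frac{N(N+2)}{(N-2)^2}\cdot\frac{(N-2)^2}4\Big(1+\frac2N\Big)=\frac{(N+2)^2}4.\qedhere
\]
\end{proof}

To reach $p=1$ we use another scaling. The function $U(r)=u_{k,p}(r/\sqrt\sigma)$ solves
\begin{equation}\label{eqU}
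U''+\frac{N-1}rU'+f_\sigma(U)=0,\qquad f_\sigma(x)=x\,\frac{|x|^\sigma-1}\sigma.
\end{equation}
Set $f_0(x)=x\log|x|$ and $F_\sigma(x)=\int_0^xf_\sigma$. For $0\le\sigma<\sigma_S$, a \emph{$k$-state} is a solution of (\ref{eqU}) with $U(0)>0$, $U'(0)=0$ and exactly $k$ zeros, such that $U,U'\to0$ at infinity. For $\sigma>0$ it is unique, and we denote its initial value by $\alpha(\sigma)$.

The following compactness lemma includes the endpoint $\sigma=0$. Similar arguments, at fixed exponents, appear in \cite[Section 3]{CW}.

\begin{lem}\label{compact}
Fix $k$ and $\sigma_1<\sigma_S$. The $k$-states with $0\le\sigma\le\sigma_1$ satisfy $|U(r)|\le Ce^{-r/\sqrt6}$ with a common $C$. Every sequence of them has a subsequence converging in $C^1_{\rm loc}[0,\infty)$ to a $k$-state for the limiting value of $\sigma$. In particular, the $k$-state depends continuously on $\sigma\in(0,\sigma_S)$.
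\end{lem}

\begin{proof}
The energy $E=\frac12U'^2+F_\sigma(U)$ satisfies $E'=-\frac{N-1}rU'^2$ and $E(\infty)=0$, so $E>0$. Since $-2F_\sigma(x)\geq x^2/(\sigma+2)$ for $|x|\le1$,
\begin{equation}\label{small}
U'^2\geq2E+U^2/6\quad\text{wherever }|U|\le1.
\end{equation}
At a critical point, $|U|$ therefore exceeds $1$ and has a strict local maximum. So each nodal interval contains exactly one critical point, the first being $r=0$. Also $|U|\le U(0)$, because $E$ decreases.

Suppose that $\alpha_n=U_n(0)\to\infty$ and $\sigma_n\to\sigma$. Let $\kappa_n=f_{\sigma_n}(\alpha_n)/\alpha_n\geq\log\alpha_n$. The functions $w_n(r)=U_n(r/\sqrt{\kappa_n})/\alpha_n$ satisfy $|w_n|\le1$ and
\[
\Delta w_n+|w_n|^{\sigma_n}w_n+\kappa_n^{-1}f_{\sigma_n}(w_n)=0.
\]
They converge locally to the radial solution of $\Delta w+|w|^\sigma w=0$ with $w(0)=1$. This solution changes sign infinitely often: for $\sigma=0$ it is given by a Bessel function, and for $0<\sigma<\sigma_S$ see \cite{MTW} or \cite[Section 3]{CW}. This contradicts the number of zeros of $U_n$. Hence $U$, $E$ and $U'$ are uniformly bounded.

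Let $R$ be the last point where $|U|=1$. By (\ref{small}), $|U(r)|\le e^{-(r-R)/\sqrt6}$ for $r\geq R$. The Cauchy-Schwarz inequality then gives
\[
E(R)\geq\frac{N-1}{R+1}\int_R^{R+1}U'^2\,dr\geq\frac c{R+1}.
\]
By (\ref{small}) again, each of the $k$ components of $\{r<R:|U|\le1\}$ has length at most $C\sqrt{R+1}$. On each of the $k+1$ components of $\{|U|>1\}$, the positive function $\xi=r^{(N-1)/2}(|U|-1)$ solves
\[
\xi''+\Big(\frac{f_\sigma(|U|)}{|U|-1}-\frac{(N-1)(N-3)}{4r^2}\Big)\xi=0.
\]
As $f_\sigma(x)\geq x-1$ for $x\geq1$, the coefficient is at least $3/4$ for $r\geq N$. By Sturm comparison such a component has length at most $N+4$. Thus $R\le C\sqrt{R+1}+C$. So $R$ is bounded, and the decay estimate follows.

By the Arzel\`a-Ascoli theorem, a subsequence converges in $C^1_{\rm loc}$ to a solution $U$ with $U(0)\geq1$ and $U\to0$. Also $U'\to0$, because $U''$ is bounded. Since $|f_\sigma(x)|\le|x\log|x||$ for $|x|\le1$, Osgood's criterion shows that $U$ has no double zero. The zeros of the $U_n$ stay in a bounded interval, so $U$ has exactly $k$ zeros.
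\end{proof}

\section{The matching problem: an analytic reduction}

In this section we solve the nonlinear and the linearized equation from the origin and from infinity, for complex values of the parameters. Matching the two solutions gives the reduction Lemma \ref{reduction}.

\subsection{The linearized equation}

Let $\psi_\ell$ be the solution of
\begin{equation}\label{mode}
\psi''+\frac{N-1}r\psi'+\Big(f_\sigma'(U)-\frac{\lambda_\ell}{r^2}\Big)\psi=0
\end{equation}
with $r^{-\ell}\psi_\ell\to1$ as $r\to0$. Every solution bounded near $0$ is a multiple of $\psi_\ell$. If $U$ is the $k$-state and $\sigma>0$, then $f_\sigma'(U)\to-1/\sigma$ at infinity. So the solutions bounded at infinity form a one-dimensional space, and they decay exponentially together with their derivatives. For fixed $k$, put
\[
Z_\ell=\{\sigma\in(0,\sigma_S):\ \psi_\ell\text{ is bounded}\}.
\]

\begin{lem}\label{modes}
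We have $1+\sigma\in\D_k$ if and only if $\sigma\in Z_\ell$ for some $\ell\geq2$. If $\sigma\in Z_\ell$, then
\begin{equation}\label{hardy}
\Big(\ell+\frac{N-2}2\Big)^2\le\sup_{r>0}r^2f_\sigma'(U(r))\le p\|v\|_\infty^\sigma.
\end{equation}
\end{lem}

\begin{proof}
Expand a bounded solution of (\ref{lin}) in spherical harmonics. After rescaling, its coefficients of degree $\ell$ are bounded solutions of (\ref{mode}). Those of degree $0$ vanish by Proposition \ref{tang}(3). Those of degree $1$ give the translations, because $\psi_1$ is a multiple of $U'$. Conversely, a bounded $\psi_\ell$ times a spherical harmonic of degree $\ell$ gives a bounded solution of (\ref{lin}). This proves the first assertion.

For the first inequality in (\ref{hardy}), test (\ref{mode}) with $r^{N-1}\psi_\ell$ and apply Hardy's inequality. The second follows from the definitions of $U$ and $v$.
\end{proof}

From now on $\ell\geq2$ is fixed.

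\subsection{The inner problem}

Although $f_\sigma$ is not smooth at $x=0$, crossing a simple zero preserves analyticity in the parameters. The proof is given in Appendix A.

\begin{lem}\label{inner}
Let $U_0$ be a $k$-state with parameter $\sigma_0\geq0$ and initial value $\alpha_0$. Let $s_0\geq1$, and let $\rho_0$ be the last point where $|U_0|=e^{-s_0}$. For real $(\alpha,\sigma)$ near $(\alpha_0,\sigma_0)$, equation (\ref{eqU}) has a unique solution with $U(0)=\alpha$, $U'(0)=0$ up to a point $\rho=\rho(\alpha,\sigma)$ near $\rho_0$ where $|U|=e^{-s_0}$. This solution has exactly $k$ zeros in $(0,\rho)$. The functions
\[
\rho,\qquad Y:=-U'(\rho)/U(\rho)>0,\qquad \psi_\ell(\rho),\qquad\psi_\ell'(\rho)
\]
extend holomorphically to a neighborhood of $(\alpha_0,\sigma_0)$ in $\mathbb{C}^2$.
\end{lem}

\subsection{The outer problem}

On the tail we take $s=-\log|U|$ as the independent variable. Put
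\[
V(s)=\frac{1-e^{-\sigma s}}\sigma,\qquad b(s)=\frac{V_s}{V},
\]
with $V=s$ if $\sigma=0$. Then $f_\sigma(U)/U=-V$ and $f_\sigma'(U)=V_s-V$. Let $y=-U'/U=ds/dr$, and define $h$, $\zeta$, $\theta$ by
\[
y^2=V(1+h),\qquad \frac{\psi'}\psi=-y(1-\zeta),\qquad\theta=\frac1{ry}.
\]
The Riccati equations for $U'/U$ and $\psi'/\psi$ become $X_s=2X-\Phi[X]$, where $X=(h,\zeta)$ and
\begin{equation}\label{Phi}
\begin{gathered}
\Phi[X]=\Big((1+h)\big(b+2(N-1)\theta\big),\ \ \zeta^2+\frac{h\zeta+b}{1+h}-\lambda_\ell\theta^2\Big),\\
r(s)=\rho+\int_{s_0}^s\frac{d\tau}{y(\tau)}.
\end{gathered}
\end{equation}

In this subsection $\rho$ and $\sigma$ are independent complex parameters. Let $\Gamma$ be the segment which starts at $s_0$ and has direction $\omega$, $|\omega|=1$, and length $L\le\infty$. We study the equation
\begin{equation}\label{fix}
X(s)=\int_s^{s_0+\omega L}e^{-2(\tau-s)}\Phi[X](\tau)\,d\tau,\qquad s\in\Gamma,
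\end{equation}
where $y=\omega\big(\omega^{-2}V(1+h)\big)^{1/2}$ with the principal square root. Put $\delta_*=1/(100s_0)$. We allow three cases:
\begin{enumerate}[(a)]
\item $\omega=1$, $L\le\infty$, and either $\sigma=0$, or $0<|\sigma|<5$ and $|\arg\sigma|<\pi/4$;
\item $\omega=1$, $1\le L<\infty$, and $|\sigma|<\delta_*/L$;
\item $\omega=e^{-\frac i2\arg\sigma}$, $L=\infty$, $0<|\sigma|<\delta_*$ and $|\arg\sigma|<2\pi/3$.
\end{enumerate}
We write $|X|=\max(|h|,|\zeta|)$.

\begin{lem}\label{outer}
There is $s_*=s_*(N,\ell)\geq1$ such that, if $s_0\geq s_*$ and $\operatorname{Re}\rho>s_*$, then in each of these cases (\ref{fix}) has a unique continuous solution with $|X|\le\frac1{100}$. The same is true of the first component of (\ref{fix}), which involves only $h$. Moreover:
\begin{enumerate}[(1)]
\item The solution is real for real data. In cases (a) and (b), $X(s)$ is holomorphic in $\rho$, and jointly in $(\rho,\sigma)$ in the interior of the parameter range. In case (c), $X(s_0)$ is holomorphic in $(\rho,\sigma)$.
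\item For $\omega=1$, denote the solution by $X^L$. If $L<L'\le\infty$ are both allowed, then $|X^{L'}(s_0)-X^L(s_0)|\le e^{-L}$.
\end{enumerate}
\end{lem}

\begin{proof}
We first check that, on $\Gamma$,
\begin{equation}\label{adm}
V\neq0,\qquad |b|\le C/s_0,\qquad|\arg(\omega^{-2}V)|\le4\pi/5,
\end{equation}
with an absolute constant $C$. Let $z=\sigma s$. At every point of $\Gamma$, either $|z|\le\frac1{10}$ or $|\arg z|\le\frac{2\pi}5$. This is clear in (a) and (b). In (c) it follows from $|\sigma s_0|\le\frac1{100}$ and $|\arg(\sigma\omega)|<\frac\pi3$. Since $|s|\geq s_0$ and
\[
V=s\,\frac{1-e^{-z}}z,\qquad b=\frac1s\,\frac z{e^z-1},
\]
the first two claims follow. If $|z|\le\frac1{10}$, then $|V/s-1|\le\frac1{10}$ and $|\arg(\omega^{-2}s)|\le2|\arg\omega|\le\frac{2\pi}3$, which gives the third. Otherwise $\operatorname{Re}(1-e^{-z})>0$ and $|\arg(\omega^2\sigma)|<\frac\pi4$, which gives it again.

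Let $|X|,|\tilde X|\le\frac1{100}$ on $\Gamma$. The identity $1/V=\sigma+b$ shows that $|1/y|\le C$. By (\ref{adm}) we have $|\arg(\omega/y)|\le\frac{5\pi}{12}$, so
\[
|r(s)|\geq\operatorname{Re}\rho+c\int_{s_0}^s|V|^{-1/2}\,|d\tau|.
\]
Hence $|\theta|\le C/s_*$ and $|r(s)-\tilde r(s)|\le C|r(s)|\sup_{[s_0,s]}|h-\tilde h|$. It follows that
\[
|\theta(s)-\tilde\theta(s)|\le\frac C{s_*}\sup_{[s_0,s]}|h-\tilde h|.
\]
The terms of $\Phi$ which contain neither $b$ nor $\theta$ are quadratically small in $X$. So for large $s_*$,
\begin{equation}\label{lip}
|\Phi[X]|\le\frac1{100},\qquad|\Phi[X](s)-\Phi[\tilde X](s)|\le\frac12\sup_{[s_0,s]}|X-\tilde X|.
\end{equation}
Because $\operatorname{Re}\omega\geq\frac12$, the kernel in (\ref{fix}) has $L^1$ norm at most $1$. The contraction principle gives existence and uniqueness, both for (\ref{fix}) and for its first component.

The Picard iterates starting from $0$ converge uniformly in all parameters. They are real for real data and holomorphic in the parameters, which proves (1). To see holomorphy in case (c), parametrize $\Gamma$ by $s=s_0+\sigma^{-1/2}t$, $t\geq0$, and note that $y=\sigma^{-1/2}(\sigma V(1+h))^{1/2}$. Each iterate is then holomorphic in $(\rho,\sigma)$ for fixed $t$.

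For (2), use the norm $\|X\|_*=\sup e^{-(s-s_0)}|X(s)|$ on $[s_0,s_0+L]$. By (\ref{lip}), the right side of (\ref{fix}) has Lipschitz constant $\frac12$ in this norm as well. The restriction of $X^{L'}$ solves (\ref{fix}) up to the term $e^{-2(s_0+L-s)}X^{L'}(s_0+L)$, whose norm is at most $e^{-L}/100$. Hence $\|X^{L'}-X^L\|_*\le e^{-L}/50$.
\end{proof}

\subsection{The reduced equations}

Let $U_0$ be as in Lemma \ref{inner}, and choose $s_0\geq s_*$ so large that $\rho_0>s_*$. Let $(h_0,\zeta_0)=X^\infty(s_0)$, evaluated at $\rho=\rho(\alpha,\sigma)$. Define
\begin{equation}\label{GH}
G(\alpha,\sigma)=\frac{Y^2}{V(s_0)}-1-h_0,\qquad H(\alpha,\sigma)=\psi_\ell'(\rho)+Y(1-\zeta_0)\psi_\ell(\rho).
\end{equation}

\begin{lem}\label{reduction}
Let $s_*$ be large enough, and let $(\alpha,\sigma)$ be real and near $(\alpha_0,\sigma_0)$, with $\sigma\geq0$. Then $\alpha$ is the initial value of a $k$-state if and only if $G(\alpha,\sigma)=0$. If this holds and $\sigma>0$, then $\sigma\in Z_\ell$ if and only if $H(\alpha,\sigma)=0$.
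\end{lem}

\begin{proof}
For the solution $X^\infty$ we have $0<y\le C\sqrt s$, so $r(s)\to\infty$. Thus $(-1)^ke^{-s(r)}$ is a solution of (\ref{eqU}) on $[\rho,\infty)$ without zeros, which tends to $0$ together with its derivative. If $G=0$, it continues the inner solution to a $k$-state.

Conversely, let $U$ be a $k$-state with $U(0)=\alpha$. On $[\rho,\infty)$ it has no zero, and $y\geq1/\sqrt6$ by (\ref{small}). The associated function $h>-1$ is defined on $[s_0,\infty)$ and solves $h_s=2h-(1+h)\eta$. Here $\eta=b+2(N-1)\theta$ lies in $(0,\frac1{100}]$ if $s_*$ is large. If $h<0$ somewhere, then $h\to-\infty$, which is impossible. If $h>\frac1{100}$ somewhere, then $h_s\geq h/2$ from there on. In that case $\int^\infty ds/y<\infty$, contradicting $r\to\infty$. So $0\le h\le\frac1{100}$, and $h$ solves the first component of (\ref{fix}) with $L=\infty$. By uniqueness, $G=0$.

Finally, $\exp\big(-\int_{s_0}^s(1-\zeta)\big)$ is a solution of (\ref{mode}) which tends to $0$ at infinity, and $H$ is its Wronskian with $\psi_\ell$ at $\rho$.
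\end{proof}

\section{The finiteness result}

Theorem \ref{thm1} rests on the following description of the sets $Z_\ell$.

\begin{pop}\label{key}
Let $\ell\geq2$.
\begin{enumerate}[(1)]
\item Near every point of $(0,\sigma_S)$, the set $Z_\ell$ is the zero set of a real analytic function.
\item If all points of $Z_\ell$ are isolated, then $Z_\ell$ does not accumulate at $0$.
\end{enumerate}
\end{pop}

We first deduce the theorem and then prove the proposition.

\medskip\noindent{\bf Proof of Theorem \ref{thm1}.}
Let $\sigma_1=4/(N-2+\delta_k)$.

\medskip
{\bf Step 1.} By Lemma \ref{upper} and (\ref{hardy}), no $Z_\ell$ with $\ell\geq2$ meets $[\sigma_1,\sigma_S)$. By Lemma \ref{modes}, $u_{k,p}$ is non-degenerate in the range (\ref{window}).

\medskip
{\bf Step 2.} By Proposition \ref{key}(1), the set of accumulation points of $Z_\ell$ in $(0,\sigma_S)$ is open and closed there. By Step 1 it is empty. Proposition \ref{key}(2) now shows that $Z_\ell$ has no accumulation point in $[0,\sigma_1]$, so $Z_\ell$ is finite.

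\medskip
{\bf Step 3.} We have $f_\sigma'(x)\le0$ for $|x|\le1/e$. By Lemma \ref{compact}, $r^2f_\sigma'(U)$ is therefore bounded above uniformly for $0<\sigma\le\sigma_1$. By (\ref{hardy}), only finitely many $Z_\ell$ are nonempty. Hence $\D_k$ is finite.\qed

\medskip

For part (2) of the proposition we need a substitute for the identity theorem. For $\delta>0$ put
\begin{gather*}
S(\delta)=\{0<|\sigma|<\delta,\ |\arg\sigma|<3\pi/5\},\\
\Omega_n(\delta)=\{|\sigma|<\delta/n\}\cup\{0<|\sigma|<\delta,\ |\arg\sigma|<\pi/4\}.
\end{gather*}
Let $\mathcal A_\delta$ be the set of functions $g:[0,\delta)\to\mathbb C$ with the following two properties:
\begin{enumerate}[(i)]
\item $g|_{(0,\delta)}$ has a bounded holomorphic extension to $S(\delta)$;
\item $g$ is the pointwise limit of functions $g_n$, $n\geq n_0$, which are bounded and holomorphic on $\Omega_n(\delta)$ and satisfy $|g_{n+1}-g_n|\le Ce^{-n}$ on $\Omega_{n+1}(\delta)$.
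\end{enumerate}
The set $\mathcal A_\delta$ is closed under sums and products. The next lemma is a form of Watson's uniqueness theorem \cite{Wa} and is proved in Appendix B.

\begin{lem}\label{watson}
If the zeros of $g\in\mathcal A_\delta$ accumulate at $0$, then $g\equiv0$.
\end{lem}

\noindent{\bf Proof of Proposition \ref{key}.}
For part (1), let $\sigma_0>0$ and $\alpha_0=\alpha(\sigma_0)$. We claim that $\partial_\alpha G(\alpha_0,\sigma_0)\neq0$. Keep $\sigma=\sigma_0$, and let $\tilde U(\cdot,\alpha)$ be the outer solution starting at $\rho(\alpha,\sigma_0)$, so that
\[
\tilde U(r(s,\alpha),\alpha)=(-1)^ke^{-s}.
\]
At its starting point it has the same value as the solution $U(\cdot,\alpha)$ of the initial value problem, and the derivatives differ by $O(|G|)$. If $\partial_\alpha G(\alpha_0,\sigma_0)=0$, then $U-\tilde U=O(|\alpha-\alpha_0|^2)$ at each $r>\rho_0$. At $\alpha=\alpha_0$ this gives
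\[
\psi_0=\partial_\alpha U=\partial_\alpha\tilde U=-U_0'\,\partial_\alpha r(s,\alpha).
\]
The function $r(s,\cdot)$ is holomorphic and $O(s)$ on a fixed disc, so $\partial_\alpha r=O(s)$. Also $U_0'=O(\sqrt s\,e^{-s})$. Thus $\psi_0\to0$, contrary to Proposition \ref{tang}(3). This proves the claim.

By the implicit function theorem and Lemma \ref{reduction}, $\alpha(\sigma)$ is analytic near $\sigma_0$. There $Z_\ell$ is the zero set of the analytic function $H(\alpha(\sigma),\sigma)$.

\medskip

For part (2), suppose that $\sigma_j\in Z_\ell$ and $\sigma_j\to0$. By Lemma \ref{compact} we may assume that $\alpha(\sigma_j)\to\alpha_0$, the initial value of a $k$-state for $\sigma_0=0$. Let $G,H$ be the functions (\ref{GH}) attached to this state.

The set of initial values of $k$-states for $\sigma=0$ is compact by Lemma \ref{compact}. Near each of its points it is the zero set of an analytic function, by Lemma \ref{reduction}. Its accumulation points therefore form an open and compact subset of $\R$, which must be empty. So we can choose a small closed disc $B\subset\mathbb C$ centered at $\alpha_0$ such that $G(\cdot,0)\neq0$ on $\partial B$. We claim that, for small $\delta$,
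\begin{equation}\label{sums}
P_m(\sigma):=\frac1{2\pi i}\int_{\partial B}H^m\,\frac{\partial_\alpha G}G\,d\alpha\quad\text{belongs to }\mathcal A_\delta\text{ for all }m\geq0.
\end{equation}

Define $G_n,H_n$ by using $X^n$ in place of $X^\infty$ in (\ref{GH}). Let $\delta\le\delta_*$ be small, and let $B'$ be an open disc slightly larger than $B$. By Lemmas \ref{inner} and \ref{outer}, these functions are holomorphic and uniformly bounded on $B'\times\Omega_n(\delta)$. Their successive differences are $O(e^{-n})$, and they converge to $G,H$ for $0\le\sigma<\delta$. For $n\geq n_0$,
\[
|G_n(\alpha,\sigma)-G(\alpha,0)|\le Ce^{-n_0}+|G_{n_0}(\alpha,\sigma)-G_{n_0}(\alpha,0)|.
\]
Taking first $n_0$ large and then $\delta$ small, we get $|G_n|\geq c$ on $\partial B\times\Omega_n(\delta)$. With Cauchy's estimates in $\alpha$, this gives property (ii) for $P_m$. The same inequality shows that $G(\cdot,\sigma)\to G(\cdot,0)$ uniformly as $\sigma\downarrow0$.

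By case (c) of Lemma \ref{outer}, $G$ and $H$ have bounded holomorphic extensions to small $\sigma$ with $|\arg\sigma|<2\pi/3$. Apply Vitali's theorem to the functions $G(\alpha,\epsilon\sigma)$ as $\epsilon\downarrow0$. It shows that $G(\cdot,\sigma)\to G(\cdot,0)$ uniformly on $B$ as $\sigma\to0$ with $|\arg\sigma|\le3\pi/5$. After decreasing $\delta$, we have $|G|\geq c$ on $\partial B\times S(\delta)$. This gives property (i) and proves (\ref{sums}).

For $0\le\sigma<\delta$, the function $G(\cdot,\sigma)$ has a fixed number of zeros $a_1(\sigma),\dots,a_q(\sigma)$ in $B$, counted with multiplicity. We have $P_m(\sigma)=\sum_iH(a_i(\sigma),\sigma)^m$. By Newton's identities, the coefficients of the polynomial
\[
\prod_{i=1}^q\big(T-H(a_i(\sigma),\sigma)\big)
\]
belong to $\mathcal A_\delta$. By Lemma \ref{watson}, there is $\delta'>0$ such that each coefficient either vanishes identically or has no zero in $(0,\delta')$. So the multiplicity of the root $T=0$, namely
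\[
\mu(\sigma)=\#\{i:\ H(a_i(\sigma),\sigma)=0\},
\]
is constant on $(0,\delta')$.

Now fix $j$ so large that $\sigma_j<\delta'$ and $\alpha(\sigma_j)$ is interior to $B$. Then $\alpha(\sigma_j)$ is a common zero of $G(\cdot,\sigma_j)$ and $H(\cdot,\sigma_j)$. Let $\sigma\neq\sigma_j$ be close to $\sigma_j$. By Rouch\'e's theorem, exactly $\mu(\sigma_j)$ of the $a_i(\sigma)$ lie near such common zeros, and $H\neq0$ at all the other $a_i(\sigma)$. One of the former is $\alpha(\sigma)$, by continuity. But $H(\alpha(\sigma),\sigma)\neq0$, because $\sigma_j$ is isolated in $Z_\ell$. Hence $\mu(\sigma)<\mu(\sigma_j)$, a contradiction.\qed

\section{The degeneracy result and eigenvalue estimates}

To produce degenerate exponents we follow the first weighted eigenvalue
\begin{equation}\label{nu}
\nu(p)=\inf_{0\neq\phi\in H^1_{\rm rad}(\R^N)}\frac{\int_0^\infty\big(\phi'^2+\phi^2-p|u_{k,p}|^{\sigma}\phi^2\big)r^{N-1}\,dr}{\int_0^\infty\phi^2r^{N-3}\,dr}.
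\end{equation}
By scaling, the numerator may be replaced by $\int_0^\infty(\phi'^2-f_\sigma'(U)\phi^2)r^{N-1}dr$.

\begin{lem}\label{cross}
If $\ell\geq2$ and $\nu(p_0)<-\lambda_\ell$, then there is $p\in\D_k\cap(p_0,p_S)$ with $\nu(p)=-\lambda_\ell$.
\end{lem}

\begin{proof}
By Lemma \ref{compact}, the map $p\mapsto pr^2|u_{k,p}|^{p-1}$ is continuous from $(1,p_S)$ to $L^\infty(0,\infty)$. Hence $\nu$ is continuous. In the range (\ref{window}), Hardy's inequality and Lemma \ref{upper} give
\[
\nu(p)>\frac{(N-2)^2}4-\frac{(N+2)^2}4=-\lambda_2.
\]
So $\nu(p)=-\lambda_\ell$ for some $p\in(p_0,p_S)$. For this $p$,
\[
\sup_{0\neq\phi\in H^1_{\rm rad}}\frac{\int_0^\infty p|u_{k,p}|^\sigma\phi^2r^{N-1}\,dr}{\int_0^\infty(\phi'^2+\phi^2+\lambda_\ell r^{-2}\phi^2)r^{N-1}\,dr}=1.
\]
The numerator is weakly continuous and the denominator is the square of an equivalent norm, so the supremum is attained. After rescaling, a maximizer is an $H^1$ solution of (\ref{mode}). It is therefore a bounded nonzero multiple of $\psi_\ell$, and Lemma \ref{modes} applies.
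\end{proof}

In low dimensions we also use an estimate for the logarithmic equation, proved in Appendix C.

\begin{lem}\label{log}
Let $3\le N\le6$ and $k\geq1$. If $U$ is a $k$-state for $\sigma=0$ and $z$ is its last zero, then
\[
\int_z^\infty U^2r^{N+1}\,dr>(2N+1)\int_z^\infty U^2r^{N-1}\,dr.
\]
\end{lem}

\noindent{\bf Proof of Theorem \ref{thm2}.}
For part (1), let $\beta\le1$. In (\ref{nu}) take $\phi=r^{-(N-2)/2}v(\log r)$ for $\log r\in I_{k+1}$, and $\phi=0$ otherwise. By (\ref{eqv}) and Lemma \ref{lower},
\[
\nu(p)\le\frac{\beta^2}4-\sigma\,\frac{\int_{I_{k+1}}|v|^{p+1}\,dt}{\int_{I_{k+1}}v^2\,dt}\le\frac14-c\,k^2\beta^2,\qquad c=c(N).
\]
Choose $C_1=C_1(N)$ such that $cC_1^2j^2>\frac14+\lambda_{j+1}$ for all $j\geq1$. If $j\le k/C_1$, the exponent $p_0$ with $\beta=C_1j/k$ satisfies $\nu(p_0)<-\lambda_{j+1}$. Lemma \ref{cross}, applied with $\ell=2,\dots,j+1$, gives $j$ points of $\D_k$ in $(p_0,p_S)$. They are distinct because $\nu$ takes different values at them. Since $p_S-p_0\le4\beta$, part (1) holds with $C=4C_1$.

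For part (2), Lemma \ref{compact} provides $k$-states $U_n$ with $\sigma_n\downarrow0$ which converge to a $k$-state $U$ for $\sigma=0$. Let $z$ be the last zero of $U$, and let $\phi=rU$ on $(z,\infty)$. Since $f_0'(U)=\log|U|+1$, equation (\ref{eqU}) and Lemma \ref{log} give
\[
\int_z^\infty\Big(\phi'^2-f_0'(U)\phi^2+\frac{2N}{r^2}\phi^2\Big)r^{N-1}dr=\int_z^\infty(2N+1-r^2)U^2r^{N-1}dr<0.
\]
The left side stays negative when $\phi$ is suitably cut off to have compact support in $(z,\infty)$. On that support $f_{\sigma_n}'(U_n)\to f_0'(U)$ uniformly. Hence $\nu(1+\sigma_n)<-2N=-\lambda_2$ for large $n$, and Lemma \ref{cross} completes the proof.\qed

\section{Appendices}

\subsection{Appendix A}

Here we prove Lemma \ref{inner}. Split $[0,\rho_0]$ into the $k$ intervals around the zeros of $U_0$ on which $|U_0|\le\frac12$, and the remaining intervals. Recall from (\ref{small}) that $U_0'\neq0$ wherever $|U_0|\le1$.

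On the remaining intervals $U_0$ does not vanish. Near its values, $f_\sigma(x)=x((\pm x)^\sigma-1)/\sigma$ is holomorphic in $(x,\sigma)$, also at $\sigma=0$. Near the origin, $U$ and $\chi=r^{-\ell}\psi_\ell$ solve
\[
U=\alpha-K_N[f_\sigma(U)],\qquad\chi=1-K_{N+2\ell}[f_\sigma'(U)\chi],
\]
where $K_n[g](r)=\int_0^r\tau^{1-n}\int_0^\tau\xi^{n-1}g(\xi)\,d\xi\,d\tau$. On a short interval these equations are contractions depending holomorphically on $(\alpha,\sigma)$. Away from the origin, the differential equations are holomorphic in $r$ too. So their solutions depend holomorphically on the initial and final radius, on the data and on $\sigma$. By the implicit function theorem, so does the radius at which $U$ reaches the next value $\pm\frac12$, or the final value $(-1)^ke^{-s_0}$.

Across a zero, take $x=U\in[-\frac12,\frac12]$ as the independent variable. With $q=U'$ and $\eta=\psi'$,
\begin{gather*}
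\frac{dr}{dx}=\frac1q,\qquad\frac{dq}{dx}=-\frac{N-1}r-\frac{f_\sigma(x)}q,\\
\frac{d\psi}{dx}=\frac\eta q,\qquad\frac{d\eta}{dx}=-\frac{(N-1)\eta}{rq}+\Big(\frac{\lambda_\ell}{r^2}-f_\sigma'(x)\Big)\frac\psi q.
\end{gather*}
For each real $x\neq0$, the right side is holomorphic in $(r,q,\psi,\eta,\sigma)$ in a fixed complex neighborhood of the reference solution, with $|\sigma-\sigma_0|<\frac14$. There it is bounded by $C|x|^{-1/2}$, and by Cauchy's estimates so are its first derivatives in these variables. This bound is integrable. Hence, for data and $\sigma$ near the reference values, the Picard iteration started at the reference solution converges uniformly. It yields a unique solution, holomorphic in the data and in $\sigma$.

Composing these finitely many maps proves the lemma. For real parameters, $U$ has one zero in each of the $k$ crossings and no other.\qed

\subsection{Appendix B}

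Here we prove Lemma \ref{watson}. The set $\Omega_n(\delta)$ contains the disc of radius $\delta/(4n)$ around each point of $[0,\delta/2]$. Write $g=g_{n_0}+\sum_{n\geq n_0}(g_{n+1}-g_n)$. By Cauchy's estimates, $g$ is smooth on $[0,\delta/2]$ and
\[
|g^{(j)}|\le C\,j!\sum_{n\geq1}e^{-n}(4n/\delta)^j\le C_1^{j+1}(j!)^2.
\]
Since the zeros of $g$ accumulate at $0$, all its derivatives vanish there. Taylor's formula gives $|g(\sigma)|\le C_1(C_1j\sigma)^j$ for every $j\geq1$. Taking $j=\lfloor1/(eC_1\sigma)\rfloor$, we get $|g(\sigma)|\le Ce^{-c/\sigma}$ for small $\sigma>0$.

By property (i), for large $a$ the function $\tilde g(z)=g\big((z+a)^{-6/5}\big)$ is bounded and holomorphic on $\operatorname{Re}z\geq0$. On the positive axis it is $O(e^{-cz^{6/5}})$. For each $m>0$, the function $e^{mz}\tilde g(z)$ is thus of exponential type and bounded on the imaginary axis and on the positive real axis. Apply the Phragm\'en-Lindel\"of principle in the two quadrants, and then in the half-plane. It gives $|e^{mz}\tilde g(z)|\le\sup|\tilde g|$. Letting $m\to\infty$, we find $\tilde g\equiv0$, and so $g\equiv0$.\qed

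\subsection{Appendix C}

Here we prove Lemma \ref{log}. Both $U$ and $U'$ decay exponentially, by Lemma \ref{compact} and the proof of Lemma \ref{reduction}. Let $dm=\kappa r^{N-1}dr$, with $\kappa$ chosen so that $dm_0=e^{N-r^2/2}dm$ is a probability measure. Write $U=e^{N/2-r^2/4}g$. With the subscripts $-$ and $+$ referring to $(0,z)$ and $(z,\infty)$, put
\begin{gather*}
A_\pm=\int_\pm U'^2\,dm,\qquad B_\pm=\int_\pm U^2\,dm=\int_\pm g^2\,dm_0,\\
C_\pm=\int_\pm r^2U^2\,dm,\qquad W_\pm=\int_\pm g'^2\,dm_0.
\end{gather*}
We must show that $C_+/B_+-N>N+1$.

Testing (\ref{eqU}) with $U$ gives $A_\pm=\int_\pm U^2\log|U|\,dm$. Consequently
\begin{equation}\label{W}
W_\pm=A_\pm-\frac N2B_\pm+\frac14C_\pm=\int_\pm g^2\log|g|\,dm_0.
\end{equation}
The Pohozaev identity on the two intervals gives
\[
\Pi:=4A_--NB_-=NB_+-4A_+=2\kappa z^NU'(z)^2>0.
\]
Combining this with (\ref{W}), we obtain
\begin{equation}\label{Cplus}
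C_+-NB_+=4W_++\Pi.
\end{equation}

The function $|r^2-N|$ is a positive Dirichlet eigenfunction of $-\Delta+r\partial_r$ with eigenvalue $2$, both on $\{r^2<N\}$ and on $\{r^2>N\}$. So $2$ is the first Dirichlet eigenvalue of each of these sets in $L^2(dm_0)$. If $z^2\geq N$, it follows that $W_+\geq2B_+$. Then (\ref{Cplus}) gives $C_+/B_+-N>8$, which suffices.

Now let $z^2<N$. Then $W_-\geq2B_-$ and $C_-\le NB_-$. By (\ref{W}),
\[
a:=\frac{4A_-}{NB_-}\geq1+\frac8N,\qquad\Pi\geq8B_-.
\]
Jensen's inequality and (\ref{W}) give $2W_+\geq B_+\log B_+$. Inserting these bounds in (\ref{Cplus}) and minimizing over $B_+$,
\begin{equation}\label{last}
\frac{C_+}{B_+}-N\geq2\log B_++\frac{8B_-}{B_+}\geq2+2\log(4B_-).
\end{equation}

It remains to bound $B_-$ from below. The logarithmic Sobolev inequality \cite[Theorem 8.14]{LL}, optimized over its parameter, states that
\[
\int_{\R^N}\phi^2\log\phi^2\le\frac N2\log\Big(\frac2{\pi eN}\int_{\R^N}|\nabla\phi|^2\Big)\quad\text{for }\phi\in H^1(\R^N),\ \|\phi\|_{L^2}=1.
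\]
Apply it to the normalized restriction of $U$ to $\{|x|<z\}$, noting that $\int_{|x|<z}U^2dx=e^N(2\pi)^{N/2}B_-$. For $N\le6$ this yields
\[
\log B_-\geq\frac N2(a-1-\log a)\geq4-\frac N2\log\Big(1+\frac8N\Big)\geq4-3\log\frac73>1.4.
\]
The right side of (\ref{last}) therefore exceeds $2+2\log4+2.8>7\geq N+1$.\qed

\end{document}
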